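\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Extremal values with random coefficients]{Limit laws for the extremal values of bifurcating autoregressive models with random coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

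\begin{abstract}
We prove the convergence in law of the maximal value and of the extremal process for an autoregressive process with random coefficients indexed by a binary or Galton--Watson tree. The results hold for all recursions at bounded distance from a random linear map, under moment, non-lattice and ergodicity conditions.

Three regimes appear. In the first one, the $m^n$ individuals of generation $n$ have the same maximum as a positive fraction of $m^n$ independent samples of the stationary law. In the critical regime, this fraction is of order $n^{-1/2}$. In the third one, the scale is that of a branching random walk, with its correction $n^{-3/2}$, and the noise survives in the random intensity of the limit. In the first two regimes, we also find the generation at which the ancestral path of the maximal individual leaves the bulk. The proof switches on the noise one generation at a time, which gives a nonlinear version of Goldie's implicit renewal argument.
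\end{abstract}
\maketitle

\section{Introduction}
In a bifurcating autoregressive (BAR) process with random coefficients, each cell $k\geq 1$ carries a real value $X_k$, and its two daughters receive
\begin{equation}\label{rcbar}
X_{2k}=\theta_{2k}X_k+\eta_{2k},\qquad X_{2k+1}=\theta_{2k+1}X_k+\eta_{2k+1}.
\end{equation}
The vectors $(\theta_{2k},\theta_{2k+1},\eta_{2k},\eta_{2k+1})$ are i.i.d.\ and the coefficients $\theta$ are positive.

With constant coefficients, this is the model of Cowan and Staudte \cite{CS} for cell lineages, whose law of large numbers is due to Guyon \cite{Guyon}. Random coefficients were studied, for statistical purposes, by de Saporta, G\'egout-Petit and Marsalle \cite{SGM} and by Bercu and Blandin \cite{BeBl}. These works concern typical individuals. Bansaye and Bitseki Penda \cite{BB} turned to large values, for constant coefficients and Gaussian noise. They observed that when a coefficient exceeds one, large values are governed by the exponent $\kappa$ of Kesten's theorem \cite{Kesten}, and they estimated their number on the logarithmic scale. This suggests that the maximal value $M_n$ of generation $n$ is of order $2^{n/\kappa}$.

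For branching random walks, the limit laws of the maximum and of the extremal process are known from A\"{\i}d\'ekon \cite{Aid} and Madaule \cite{Mad}. We prove here the corresponding theorems for \eqref{rcbar}. They show in particular for which parameters the order $2^{n/\kappa}$ is correct, and what replaces it otherwise.

\subsection{The model and its random cell lineage.}
Neither the binary tree nor the affine form is needed. Let the state space be $\RR$ or a half-line $[x_0,\infty)$. We consider a random integer $N\geq0$ and random marks $(\Psi_i,\theta_i,\zeta_i)_{1\leq i\leq N}$, with arbitrary dependence, where $\Psi_i$ is a continuous map of the state space into itself, $\theta_i>0$, and
\begin{equation}\label{lin}
|\Psi_i(y)-\theta_iy|\leq \zeta_i\qquad\text{for all }y.
\end{equation}
Each individual uses an independent copy of these variables to produce and mark its children. This yields a Galton--Watson tree $\TT$ with generations $\GG_n$ and mean offspring $m=\EE N$. We write $u^-$ for the parent of $u$, $u_k$ for its ancestor in $\GG_k$, and $(\Psi_u,\theta_u,\zeta_u)$ for its mark. The root has a fixed value $x$, and
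$$X_u=\Psi_u(X_{u^-}),\qquad M_n=\max_{u\in\GG_n}X_u,\qquad \Pi_u=\theta_{u_1}\cdots\theta_{u_n}\quad(u\in\GG_n).$$
This covers \eqref{rcbar}, possibly with missing cells, and its bounded nonlinear perturbations. The choice $\Psi_i(y)=\max(\theta_iy,1)$ on $[1,\infty)$ makes $\log X$ a branching random walk reflected at the origin.

Let $(\Psi,\theta,\zeta)$ have the law given by $\EE\, G(\Psi,\theta,\zeta)=m^{-1}\EE\sum_{i\leq N}G(\Psi_i,\theta_i,\zeta_i)$, and let $(\Psi^{(k)},\theta^{(k)},\zeta^{(k)})_{k\geq1}$ be independent copies. The random lineage is defined by $Y_0=x$ and $Y_k=\Psi^{(k)}(Y_{k-1})$. We denote by a prime the value obtained without the last noise: $Y_k'=\theta^{(k)}Y_{k-1}$ and $X'_u=\theta_uX_{u^-}$. The many-to-one formula gives
\begin{equation}\label{mto}
\EE\sum_{u\in\GG_k}G(X_u,X_u')=m^k\,\EE\, G(Y_k,Y_k'),
\end{equation}
and likewise for functions of the whole path. We set $\varphi(s)=\log(m\,\EE\theta^s)$ and distinguish three regimes, each with an exponent $\gamma$.
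\begin{itemize}
\item[$i)$] \emph{Stationary regime}: $\EE\theta^\kappa=1$ for some $\kappa>0$, and $\kappa\varphi'(\kappa)>\log m$. We set $\gamma=\kappa$.
\item[$ii)$] \emph{Critical regime}: $\EE\theta^\kappa=1$ for some $\kappa>0$, and $\kappa\varphi'(\kappa)=\log m$. We set $\gamma=\kappa$.
\item[$iii)$] \emph{Multiplicative regime}: $s_*\varphi'(s_*)=\varphi(s_*)$ for some $s_*>0$, and $\EE\theta^{s_*}>1$. We set $\gamma=s_*$.
\end{itemize}
If $\kappa$ and $s_*$ both exist, convexity shows that $iii)$ amounts to $\kappa\varphi'(\kappa)<\log m$. The classification is exhaustive as soon as $\theta$ has all its moments, $\PP(\theta>1)>0$, and $\theta$ has no atom at its essential supremum. Unstable models then belong to $iii)$.

We assume throughout the paper that:
\begin{itemize}
\item[(H1)] $m>1$, $\EE N^2<\infty$, and $\log\theta$ is not concentrated on a set $c+d\mathbb Z$;
\item[(H2)] $\EE\big[\big(\sum_{i\leq N}(1+\theta_i+\zeta_i)^{\gamma}\big)^{1+\delta}\big]<\infty$ for some $\delta>0$;
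\item[(H3)] in regimes $i)$ and $ii)$, $Y_k$ converges in law to a limit $\pi$ which does not depend on $x$.
\end{itemize}
Since $\EE\log\theta<0$ in regimes $i)$ and $ii)$, (H3) is automatic when $\Psi$ is $\theta$-Lipschitz \cite{DF}, hence for \eqref{rcbar} and for the reflected walk. By (H1), $W_n=m^{-n}\#\GG_n$ converges in $L^2$ to a limit $W$, which is a.s.\ positive on survival. In regimes $i)$ and $ii)$, Goldie's theorem \cite[Theorem 2.3 and Corollary 2.4]{Goldie} states that $y^\kappa\pi((y,\infty))\to c_+$ and $y^\kappa\pi((-\infty,-y))\to c_-$ as $y\to\infty$, where
\begin{equation}\label{goldie}
c_\pm=\frac{\EE\big[\Psi(Y_\infty)_\pm^\kappa-(\theta Y_\infty)_\pm^\kappa\big]}{\kappa\varphi'(\kappa)}
\end{equation}
and $Y_\infty$ has law $\pi$ and is independent of $(\Psi,\theta)$. We have $c_+>0$ whenever the support of $\pi$ is unbounded above (Lemma \ref{pos}).

\subsection{Extremal values: main results.}
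We prove in Theorems \ref{main} and \ref{mult} that
$$\lim_{n\to\infty}\PP(M_n\leq y\,a_n)=\EE\exp(-w_+y^{-\gamma})\qquad(y>0),$$
where the scale $a_n$ and the weight $w_+$ are as follows. The constant $\vartheta\in(0,\infty)$ depends only on the law of $(\theta_i)_{i\leq N}$.
\begin{itemize}
\item[$i)$] In the stationary regime,
$$a_n=m^{n/\kappa},\qquad w_+=\vartheta c_+W,\qquad \vartheta<1.$$
On the binary tree, $W=1$ and the limit is a Fr\'echet law. It is the one obtained from $\vartheta2^n$ independent samples of $\pi$.
\item[$ii)$] In the critical regime,
$$a_n=m^{n/\kappa}\,n^{-1/(2\kappa)},\qquad w_+=\vartheta c_+W.$$
On the binary tree, the limit is again a Fr\'echet law, but it corresponds to only $\vartheta2^n/\sqrt n$ independent samples.
\item[$iii)$] In the multiplicative regime,
$$a_n=e^{n\varphi(s_*)/s_*}\,n^{-3/(2s_*)},\qquad w_+=\vartheta\Lambda^+,$$
where $\Lambda^+$ is built from the values $X_u$ and from the derivative martingales of the subtrees. When $\kappa$ exists, $a_n$ is exponentially smaller than $m^{n/\kappa}$.
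\end{itemize}
For instance, consider \eqref{rcbar} with Gaussian noise and with $\log\theta_k$ Gaussian of mean $-\nu<0$ and variance $1$. Then $\kappa=2\nu$, and the three regimes are $2\nu^2>\log 2$, $2\nu^2=\log2$ and $2\nu^2<\log2$.

We obtain more precisely the limit of the extremal process
$$\Ee_n=\sum_{u\in\GG_n}\delta_{X_u/a_n},$$
for the vague topology on $[-\infty,\infty]\setminus\{0\}$. Call \emph{cluster} a random point measure $\Cc$ on $(-\infty,0]$ with an atom at $0$. Given random weights $w_\pm\geq0$, let $(y_i)$ be a Poisson process with intensity $\gamma|y|^{-\gamma-1}(w_+\un_{y>0}+w_-\un_{y<0})\,dy$, and let $\Cc_i$ be independent copies of $\Cc$. In the three regimes, the limit has the form
$$\Nn(w_+,w_-)=\sum_i\sum_{d\in\Cc_i}\delta_{y_ie^{d/\gamma}},$$
and the law of $\Cc$ does not depend on the noise.

The regimes differ by the generations in which the noise matters. In Theorem \ref{anc}, we show that the ancestral path of the maximal individual leaves the bulk at time $n(1-\log m/(\kappa\varphi'(\kappa)))$, with Gaussian fluctuations, in regime $i)$. It does so at a time of order $\sqrt n$, with a Rayleigh law, in regime $ii)$. In regime $iii)$, only the noise of the first generations has an effect.

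\subsection{Earlier work and method.}
Along a single lineage, the extremes of $Y$ were described by de Haan, Resnick, Rootz\'en and de Vries \cite{HRRV}. On trees, the closest results known to us concern the two-type reducible branching Brownian motion. Belloum and Mallein \cite{BM} and Ma and Ren \cite{MR} found there the same sequence $0$, $1/2$, $3/2$ of logarithmic corrections. In that model, a lineage changes type once and then starts an exact branching Brownian motion. No such decomposition is available here, since the noise acts at each step and a lineage can return to the bulk at any time.

We compare instead the process whose noise is switched off after generation $k$ with the one whose noise is switched off after generation $k-1$. This is Lindeberg's replacement method, and along a single lineage it is the telescoping sum of Goldie \cite{Goldie}. Applied to the Laplace functional of the whole population, it produces an additive functional of the bulk of generation $k$, to which a law of large numbers applies. The constants \eqref{goldie} come out of this computation.

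In regime $iii)$, the only input on the products $\Pi_u$ is the work of Madaule \cite{Mad}. In the other regimes we need sharp deviation estimates. They are due to Luo \cite{Luo} in regime $i)$ and, for the maximum alone, to Chataignier and Luo \cite{CL} in regime $ii)$. We prove in Section \ref{sec:ld} the version that we need, using the backward spine of \cite{BBCM,Luo}.

\begin{remark}
Constant coefficients $\beta<1<\alpha$ with Gaussian noise are outside our assumptions, since $\log\theta$ is lattice and $s_*$ does not exist. The maximum is then elementary. Indeed $|(M_{n+1})_+-\alpha(M_n)_+|\leq\max_{u\in\GG_{n+1}}|\eta_u|=O(\sqrt n)$ a.s., so $\alpha^{-n}(M_n)_+$ has an a.s.\ finite limit. As $\alpha^\kappa+\beta^\kappa=2$ forces $\alpha<2^{1/\kappa}$, the limit $n^{-1}\log M_n\to(\log2)/\kappa$ stated in the December 2019 version of \cite{BB} does not hold for that model. It holds in regimes $i)$ and $ii)$ when $c_+>0$. We do not treat signed coefficients, heavy-tailed noise, or the case $\theta\leq1$.
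\end{remark}

\subsection{Notation.}
\begin{itemize}
\item We write $y_\pm=\max(\pm y,0)$ and $\langle\mu,f\rangle=\int f\,d\mu$.
\item $\Ff_k$ is the $\sigma$-field generated by the marked tree up to generation $k$.
\item We write $A\lesssim B$ if $A\leq CB$, where $C$ may depend on the model and on fixed test functions and exponents, but not on generations or positions.
\item We fix $b=5/4$ and set $h(t)=e^{-t}(1\wedge e^{bt})=e^{-t}\wedge e^{t/4}$.
\item For a cluster $\Cc$ and $F\geq0$, we set $I(F)=\int_\RR e^{-t}\,\EE\big[1-e^{-\langle\Cc,F(t+\cdot)\rangle}\big]dt$.
\item For $f\geq0$, we set $F_\pm(t)=f(\pm e^{t/\gamma})$. The exponential formula for Poisson processes gives
\begin{equation}\label{laplace}
\EE\, e^{-\langle\Nn(w_+,w_-),f\rangle}=\EE\, e^{-w_+I(F_+)-w_-I(F_-)}.
\end{equation}
\end{itemize}

\section{Large deviations and ancestral paths for the products of coefficients}\label{sec:ld}
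This section concerns regimes $i)$ and $ii)$. We set
$$\chi=\kappa\varphi'(\kappa),\qquad\mu=\chi-\log m,\qquad\sigma^2=\kappa^2\varphi''(\kappa),$$
so that $\mu>0$ in regime $i)$ and $\mu=0$ in regime $ii)$. The branching random walk $U(u)=\kappa\log\Pi_u-j\log m$, for $u\in\GG_j$, satisfies $\EE\sum_{u\in\GG_1}e^{U(u)}=1$. For a continuous function $F$ with $0\leq F(t)\lesssim e^{bt}$, we study
$$Q_j^F(z)=\EE\Big[1-\exp\Big(-\sum_{u\in\GG_j}F(U(u)-z)\Big)\Big]\ \lesssim\ \overline Q_j(z)=\EE\Big[1\wedge\sum_{u\in\GG_j}e^{b(U(u)-z)}\Big].$$

\subsection{The ancestral path and its random walk}
Under $\hP$, we take i.i.d.\ families indexed by $i\geq1$, each with one distinguished child. Their law gives to a functional $G$ the expectation $\EE\sum_{v\in\GG_1}e^{U(v)}G((U(u))_{u\in\GG_1},v)$. Let $\xi_i$ be the displacement of the distinguished child of family $i$, and $\Xi_i$ the sum of the exponentials of all the displacements in this family. The walk $S_j=\xi_1+\dots+\xi_j$ is non-lattice, with drift $\mu$ and variance $\sigma^2$, and its steps have some exponential moments.

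Each other child of family $i$ starts, from its displacement, an independent copy of $U$ which runs for $i-1$ generations. We subtract $S_i$ from the resulting positions and add them to $\Dd_{i-1}$ to obtain the point measure $\Dd_i$, with $\Dd_0=\delta_0$. Lyons' spinal decomposition \cite{Lyons}, read backwards in time as in \cite{Luo}, states that for $G\geq0$,
\begin{equation}\label{spine}
\EE\sum_{u\in\GG_j}G\Big(\big(U(u)-U(u_{j-i})\big)_{i\leq j},\sum_{v\in\GG_j}\delta_{U(v)-U(u)}\Big)=\hE\big[e^{-S_j}G\big((S_i)_{i\leq j},\Dd_j\big)\big].
\end{equation}

The following notation allows us to treat the two regimes together. Let $K\geq0$.
\begin{itemize}
\item In regime $i)$, $B_j^K$ is the whole probability space, $H\equiv1$, $\omega_j=\sqrt{j+1}$, and $\rho(r)=(2\pi\sigma^2)^{-1/2}e^{-r^2/2\sigma^2}$ for $r\in\RR$.
\item In regime $ii)$, $B_j^K=\{\min_{i\leq j}S_i\geq-K\}$, $H(K)=\lim_j\sqrt j\,\hP(B^K_j)$, $\omega_j=j+1$, and $\rho(r)=r\sigma^{-2}e^{-r^2/2\sigma^2}$ for $r>0$.
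\end{itemize}
We use some classical facts. In regime $ii)$, $H$ is nondecreasing and of order $1+K$, the process $H(K+S_j)\un_{B_j^K}$ is a martingale, and $\hP(B_j^K)\lesssim(1+K)/\sqrt{j+1}$. Moreover, for $c>0$,
\begin{equation}\label{rw32}
\hE[e^{-cS_j};B_j^K]\leq C_{c,K}(j+1)^{-3/2},
\end{equation}
and the same holds for $-S$, see \cite{Koz,AS}. In both regimes, for $g$ continuous with $|g(t)|\lesssim e^{-c|t|}$,
\begin{gather}
\sup_z\hE\big[|g(S_j-z)|;B_j^K\big]\lesssim H(K)/\omega_j\qquad\text{uniformly in }K,\label{rwb}\\
\omega_j\,\hE\big[g(S_j-z_j);B_j^K\big]\longrightarrow H(K)\rho(r)\int g\qquad\text{if }\ \frac{z_j-\mu j}{\sqrt j}\to r,\label{llt}
\end{gather}
where $r>0$ in regime $ii)$. The bound \eqref{rwb} follows from the concentration inequality $\sup_t\hP(S_j\in[t,t+1])\lesssim(j+1)^{-1/2}$, applied to the second half of the path. The limit \eqref{llt} is Stone's local limit theorem \cite{Stone} in regime $i)$. In regime $ii)$ it is the conditioned version due to Caravenna and Doney \cite{Doney}, see also \cite[Theorem 1.1]{GX}. In both cases \eqref{rwb} reduces it to compactly supported $g$.

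\subsection{Uniform bounds}
We claim that, uniformly in $j\geq0$ and $z\in\RR$,
\begin{equation}\label{unif}
e^z\,\overline Q_j(z)\lesssim1/\omega_j.
\end{equation}
In regime $i)$, this follows from \eqref{rwb}, since the subadditivity of $1\wedge\cdot$ and \eqref{spine} give
\begin{equation}\label{first}
e^z\,\overline Q_j(z)\leq\hE\,h(S_j-z).
\end{equation}
In regime $ii)$, it is the case $K=0$ of the next lemma. We set $T=\inf\{i\geq1:S_i\leq0\}$ and
$$A_j^K(z)=\sum_{u\in\GG_j}e^{b(U(u)-z)}\un\Big\{\max_{i\leq j}U(u_i)\geq U(u)+K\Big\}.$$

\begin{lemma}\label{argmax}
In regime $ii)$, let $r_\ell=e^{-K/10}(\ell+1)^{-6/5}$. Uniformly in $j,K\geq0$ and $z\in\RR$,
$$e^z\,\EE[1\wedge A_j^K(z)]\lesssim\sum_{\ell=0}^jr_\ell\,\hE\big[h(S_{j-\ell}-z+\log r_\ell);T>j-\ell\big]\lesssim\frac{e^{-K/10}}{j+1}.$$
\end{lemma}
\begin{proof}
We gather the individuals $u$ according to the first ancestor $v\in\GG_{j-\ell}$ at which their path reaches its maximum. Such a $v$ is a record, in the sense that $U(v)>U(v_i)$ for all $i<j-\ell$. Its contribution to $A_j^K(z)$ is $e^{b(U(v)-z)}A_v$, where $A_v$ is independent of $\Ff_{j-\ell}$. By \eqref{spine} and \eqref{rw32} for $-S$,
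$$\EE A_v=\hE\Big[e^{S_\ell/4};\max_{i\leq\ell}S_i\leq0,\ S_\ell\leq-K\Big]\lesssim e^{-K/8}(\ell+1)^{-3/2}=r_\ell^{\,b}.$$
By subadditivity and Jensen's inequality,
$$\EE[1\wedge A_j^K(z)]\lesssim\sum_{\ell=0}^j\EE\sum_{v\in\GG_{j-\ell}\text{ record}}1\wedge e^{b(U(v)-z+\log r_\ell)}.$$
In \eqref{spine}, being a record corresponds to $T>j-\ell$, which gives the first inequality. For the second one, we use \eqref{rwb} and $\sum_{\ell\leq j}(\ell+1)^{-6/5}(j-\ell+1)^{-1}\lesssim(j+1)^{-1}$.
\end{proof}

\subsection{Sharp estimates}
\begin{prop}\label{sharp}
There are $\vartheta\in(0,\infty)$ and a cluster $\Cc$ such that, for every $F$ as above, $I(F)<\infty$ and
$$\omega_j\,e^{z_j}Q_j^F(z_j)\longrightarrow\vartheta\,\rho(r)\,I(F)\qquad\text{if }\ \frac{z_j-\mu j}{\sqrt j}\to r,$$
where $r>0$ in regime $ii)$. In regime $i)$, $\vartheta<1$.
\end{prop}
\begin{proof}
Let $\Sigma_j=\langle\Dd_j,e^{b\,\cdot}\rangle\geq1$ and
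$$G_j(t)=e^{-t}\,\frac{1-e^{-\langle\Dd_j,F(t+\cdot)\rangle}}{\Sigma_j}\lesssim h(t).$$
We insert the weights $e^{bU(u)}/\sum_{v\in\GG_j}e^{bU(v)}$, whose sum over $u\in\GG_j$ is one, in the definition of $Q_j^F$. Then \eqref{spine} gives $e^zQ_j^F(z)=\hE\,G_j(S_j-z)$. In regime $ii)$, the individuals corresponding to $(B_j^K)^c$ have total weight at most $A_j^K(z)/A_j^0(z)$. Since $(A^K_j/A^0_j)(1\wedge A^0_j)\leq1\wedge A^K_j$, Lemma \ref{argmax} yields
\begin{equation}\label{barrier}
0\leq\omega_je^zQ_j^F(z)-\omega_j\hE\big[G_j(S_j-z);B_j^K\big]\lesssim e^{-K/10}.
\end{equation}
In regime $i)$ this difference is zero.

We now fix $K$ and show that only the first families matter. Let $\PP^K$ be the finite measure having density $H(K+S_\ell)\un_{B_\ell^K}$ with respect to $\hP$ on the $\sigma$-field of the first $\ell$ families and their descendants, for every $\ell$. We choose $p\in(0,\delta\wedge1)$, so small in regime $i)$ that $\hE e^{-p\xi_1}<1$. Let $V_i=\langle\Dd_i-\Dd_{i-1},e^{\,\cdot}\rangle$. Given the families, the mean of $V_i^p$ is at most $e^{-pS_i}\Xi_i^p$, by Jensen's inequality. Writing $\Xi=\sum_{u\in\GG_1}e^{U(u)}$, H\"older's inequality and (H2) give
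$$\hE\big[(1+(\xi_1)_+)e^{-p\xi_1}\Xi_1^p\big]\lesssim\hE\big[(1+e^{-p\xi_1})\Xi_1^p\big]\leq\EE\big[\Xi^{1+p}+N^p\,\Xi\big]<\infty.$$
It follows that
\begin{equation}\label{Vi}
\EE^K[V_i^p]\lesssim\hE\big[H(K+S_{i-1})e^{-pS_{i-1}};B_{i-1}^K\big]\leq C_K\,i^{-3/2}.
\end{equation}
Indeed, the decay is geometric in regime $i)$. In regime $ii)$ we have used that $H(K+S_i)\lesssim H(K+S_{i-1})(1+(\xi_i)_+)$ on $B_i^K$, and then \eqref{rw32}. Hence $\sum_iV_i<\infty$, $\PP^K$-a.e. The increasing limit $\Dd_\infty$ therefore has a largest atom $d^*\geq0$, and $\Sigma_\infty<\infty$. Moreover $G_\ell\to G_\infty$ pointwise.

For $\ell<j$, let $\beta=1\wedge(\Sigma_j-\Sigma_\ell)$. Bounding separately the variations of the numerator and of the denominator of $G$, we get
$$|G_j(t)-G_\ell(t)|\lesssim e^{-t}\big(1\wedge\beta e^{bt}\big)\leq e^{-t}\big(e^{pt}\wedge e^{bt}\big)\beta^{p/b}\leq e^{-t}\big(e^{pt}\wedge e^{bt}\big)\sum_{i=\ell+1}^jV_i^p.$$
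We apply \eqref{rwb} to the walk after time $i$, and then \eqref{Vi}:
\begin{align*}
\omega_j\hE\big[|G_j-G_\ell|(S_j-z_j);B_j^K\big]&\leq C_K\sum_{i=\ell+1}^j\frac{\omega_j}{i^{3/2}\omega_{j-i}}\\
&\leq C'_K\big(\ell^{-1/2}+j^{-1/2}\log j\big).
\end{align*}
For fixed $\ell$, we apply \eqref{llt} to the walk after time $\ell$, with the domination \eqref{rwb}. This gives $\omega_j\hE[G_\ell(S_j-z_j);B_j^K]\to\rho(r)\,\EE^K\!\int G_\ell$. Letting $\ell\to\infty$, we obtain
\begin{equation}\label{fixedK}
\lim_{j\to\infty}\omega_j\hE\big[G_j(S_j-z_j);B_j^K\big]=\rho(r)\,\EE^K\!\int G_\infty(t)\,dt.
\end{equation}

Let $\nu_K$ be the image of the measure $e^{d^*}\Sigma_\infty^{-1}\,\PP^K$ under the map which associates $\Dd_\infty$ shifted by $-d^*$. The change of variable $t\mapsto t-d^*$ gives
$$\EE^K\!\int G_\infty(t)\,dt=\int\nu_K(d\Cc)\int e^{-t}\big(1-e^{-\langle\Cc,F(t+\cdot)\rangle}\big)dt.$$
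By \eqref{unif} and \eqref{fixedK}, this quantity is bounded in $K$. The measures $\PP^K$ increase with $K$, so $\nu_K$ increases to a nonzero measure $\nu_\infty$. Its mass $\vartheta$ is finite, because the inner integral is at least $1-e^{-1}$ for $F(t)=e^{bt}$. We let $\Cc$ have law $\nu_\infty/\vartheta$, and we conclude from \eqref{barrier} and \eqref{fixedK} by monotone convergence. In regime $i)$, $\vartheta=\hE[e^{d^*}/\Sigma_\infty]<1$, since $\Dd_\infty$ has several atoms with positive probability.
\end{proof}

\section{Extremal values for bifurcating autoregressive processes}

\subsection{Switching on the noise}\label{sec:switch}
This part is common to the three regimes. We use the test functions
$$f(y)=g(y)+c|y|^{\gamma b},$$
where $c>0$ and $g\geq0$ is Lipschitz with compact support in $\RR\setminus\{0\}$.

To prove that $\Ee_n$ converges in law to $\Nn=\Nn(w_+,w_-)$, it suffices to show that $I(e^{b\,\cdot})<\infty$ and that $\EE e^{-\langle\Ee_n,f\rangle}$ converges to \eqref{laplace} for all these $f$. Indeed, $I(ce^{b\,\cdot})=c^{1/b}I(e^{b\,\cdot})$ tends to $0$ with $c$, so $\langle\Nn,|y|^{\gamma b}\rangle$ is a.s.\ finite. The continuity theorem for Laplace transforms then gives the convergence in law of the pair $(\langle\Ee_n,g\rangle,\langle\Ee_n,|y|^{\gamma b}\rangle)$. The first coordinate gives vague convergence on $\RR\setminus\{0\}$, and the tightness of the second prevents atoms from escaping to $\pm\infty$. The limit law of $M_n$ follows.

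We fix $f$ and set
$$q_j(y)=1-\EE\exp\Big(-\sum_{u\in\GG_j}f(y\Pi_u)\Big),\qquad\overline q_j(y)=\EE\Big[1\wedge\sum_{u\in\GG_j}|y\Pi_u|^{\gamma b}\Big].$$
The power term in $f$ makes $q_j$ regular, uniformly in $j$.

\begin{lemma}\label{lip}
Let $t=|y|\vee|y'|$. Uniformly in $j,y,y'$,
$$q_j(y)\lesssim\overline q_j(t),\qquad|q_j(y)-q_j(y')|\lesssim\overline q_j(t)\Big(1\wedge\frac{|y-y'|}t\Big).$$
\end{lemma}
\begin{proof}
The first bound holds because $f(y)\lesssim|y|^{\gamma b}$. It implies the second one when $|y-y'|>t/2$. Otherwise, for every $s>0$,
$$|f(sy)-f(sy')|\lesssim(st)^{\gamma b}\,|y-y'|/t,\qquad f(sy)\wedge f(sy')\geq c'(st)^{\gamma b},$$
with $c'>0$. Setting $\Sigma=\sum_{u\in\GG_j}(t\Pi_u)^{\gamma b}$, we get $|q_j(y)-q_j(y')|\lesssim\EE[\Sigma e^{-c'\Sigma}]\,|y-y'|/t$. We conclude with $\Sigma e^{-c'\Sigma}\lesssim1\wedge\Sigma$.
\end{proof}

For $1\leq k\leq n$ and $u\in\GG_k$, let $p_u=q_{n-k}(X_u/a_n)$ and $p_u'=q_{n-k}(X_u'/a_n)$. We define
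\begin{align*}
L_k&=\prod_{u\in\GG_k}(1-p_u),&d_k&=\sum_{u\in\GG_k}(p_u-p_u'),\\
L_k'&=\prod_{u\in\GG_k}(1-p_u'),&e_k&=\sum_{u\in\GG_k}|p_u-p_u'|.
\end{align*}
Thus $L_k$ is the Laplace functional, given $\Ff_k$, of the extremal process when the recursion is purely linear after generation $k$. By the branching property,
\begin{equation}\label{mart}
L_n=e^{-\langle\Ee_n,f\rangle},\qquad\EE[L_k'\mid\Ff_{k-1}]=L_{k-1}\quad(2\leq k\leq n).
\end{equation}
Ordering $\GG_k$ and replacing the factors one by one, we have $L_k-L_k'=-\sum_u(p_u-p_u')R_u$ with $R_u=\prod_{v<u}(1-p_v)\prod_{v>u}(1-p_v')$. Since $0\leq R_u\leq1$ and $|R_u-L_k|\leq p_u+1\wedge e_k$, we get
\begin{equation}\label{swap}
|L_k-L_k'|\leq e_k,\qquad|L_k-L_k'+d_kL_k|\leq\sum_{u\in\GG_k}|p_u-p'_u|\,p_u+e_k(1\wedge e_k).
\end{equation}

These differences involve a smaller power of the value than the terms themselves. More precisely, let $\Delta_s(y,y')=t^s(1\wedge|y-y'|/t)$ with $t=|y|\vee|y'|$, and $\Delta_s(0,0)=0$. This function is continuous, and $|y_\pm^s-(y')_\pm^s|\lesssim\Delta_s(y,y')$. For $0<\ep\leq1\wedge s$ we have $\Delta_s(y,y')\leq t^{s-\ep}|y-y'|^\ep$, so \eqref{lin} gives
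\begin{equation}\label{gain}
\Delta_s(Y_k,Y_k')\leq(1+|Y_{k-1}|)^{s-\ep}\,(1+\theta^{(k)}+\zeta^{(k)})^s,
\end{equation}
where the two factors are independent. Finally, we iterate $|Y_k|\leq\theta^{(k)}|Y_{k-1}|+\zeta^{(k)}$ and use Minkowski's inequality, or subadditivity if $s<1$. For $0<s\leq\gamma$, uniformly in $x$ and $k$,
\begin{equation}\label{mom}
\EE(1+|Y_k|)^s\lesssim(1+|x|)^s\varrho_0^k\qquad\text{if }\varrho_0\geq1\text{ and }\varrho_0>\EE\theta^s.
\end{equation}

\subsection{The stationary and critical regimes}
Let $\tau_n=1$ in regime $i)$ and $\tau_n=\sqrt n$ in regime $ii)$.

\begin{theorem}\label{main}
In regimes $i)$ and $ii)$, let $a_n=(m^n/\tau_n)^{1/\kappa}$, and let $\vartheta$ and $\Cc$ be given by Proposition \ref{sharp}. Then $\Ee_n$ converges in law to $\Nn(\vartheta c_+W,\vartheta c_-W)$. In particular, for $y>0$,
$$\lim_{n\to\infty}\PP(M_n\leq y\,a_n)=\EE\exp(-\vartheta c_+Wy^{-\kappa}).$$
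\end{theorem}

The proof shows that only about $\sqrt n$ generations contribute, each by an amount of order $1/\sqrt n$. For $A\geq1$, we call \emph{window} the set $\mathcal I_n(A)$ of integers $k\in[1,n]$ such that
$$|k-n\mu/\chi|\leq A\sqrt n\ \text{ in regime }i),\qquad\sqrt n/A\leq k\leq A\sqrt n\ \text{ in regime }ii).$$
We set $v_{n,k}(y)=m^kq_{n-k}(y/a_n)$ and $\overline v_{n,k}(y)=m^k\overline q_{n-k}(y/a_n)$. For $y\neq0$ of sign $\pm$, and with $z_k=k\log m-\log(\tau_n|y|^\kappa)$, we have
\begin{equation}\label{link}
\begin{aligned}
v_{n,k}(y)&=\tau_n|y|^\kappa e^{z_k}Q^{F_\pm}_{n-k}(z_k),\\
\overline v_{n,k}(y)&=\tau_n|y|^\kappa e^{z_k}\overline Q_{n-k}(z_k)\lesssim\tau_n|y|^\kappa/\omega_{n-k},
\end{aligned}
\end{equation}
by \eqref{unif}. In the window, for large $n$, the last bound is of order $|y|^\kappa/\sqrt n$. We also set
$$J(y)=I(F_+)\,y_+^\gamma+I(F_-)\,y_-^\gamma,\qquad\lambda_{n,k}=\frac{\chi\tau_n}{\omega_{n-k}}\,\rho\Big(\frac{k\log m-\mu(n-k)}{\sqrt{n-k}}\Big).$$
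In the window, the argument of $\rho$ stays in a compact subset of its domain. Applying Proposition \ref{sharp} along subsequences, we obtain for each $y$ and $A$
\begin{equation}\label{inwin}
\max_{k\in\mathcal I_n(A)}\sqrt n\,\big|v_{n,k}(y)-\lambda_{n,k}\,\vartheta J(y)/\chi\big|\longrightarrow0.
\end{equation}
Moreover $\lambda_{n,k}\lesssim1/\sqrt n$ in the window, and $\sum_{k\in\mathcal I_n(A)}\lambda_{n,k}$ is asymptotically a Riemann sum of the probability density $\rho$. It converges to a limit $\overline\lambda_A$, which increases to $1$ as $A\to\infty$. The next lemma controls the other generations.

\begin{lemma}\label{outwin}
For each $\ep>0$, $\sum_{k=1}^n\overline v_{n,k}(y)\lesssim y^{\kappa+\ep}$ uniformly in $n\geq1$ and $y\geq1$. For each $y>0$,
$$\lim_{A\to\infty}\limsup_{n\to\infty}\sum_{k\notin\mathcal I_n(A)}\overline v_{n,k}(y)=0.$$
\end{lemma}
\begin{proof}
The walk $S_j+j\log m$ has drift $\chi>0$. By the renewal theorem \cite[Section XI.9]{Feller}, the function $\mathcal R(c)=\sum_{j\geq0}\hE\,h(S_j+j\log m-c)$ is bounded and tends to $\chi^{-1}\int h$ as $c\to+\infty$.

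In regime $i)$, \eqref{first} gives $\overline v_{n,k}(y)\leq y^\kappa\,\hE\,h(S_{n-k}-z_k)$. The sum of these expectations is at most $\mathcal R(n\log m-\kappa\log y)$, which proves the first claim. By \eqref{llt}, their sum over the window tends to $\overline\lambda_A\chi^{-1}\int h$. The second claim follows by subtraction.

In regime $ii)$, we apply the first inequality of Lemma \ref{argmax} with $K=0$ to the generations $k>A\sqrt n$. Let $R=\frac12A\sqrt n\log m$ and let $T_R$ be the first time at which $S\geq R$. Optional stopping gives $\hP(T_R<T)\leq\hE|S_T|/R$, and $\hE|S_T|<\infty$ since the variance is finite. We fix $\ell$ and write $i=n-k-\ell$. The argument of $h$ is then $S_i+i\log m-c$, where $c$ does not depend on $k$. On the event $\{S_i\geq R,\,T>i\}$ we have $T_R\leq i$ and $T_R<T$. By the Markov property at $T_R$, the sum over $k$ of these contributions is at most $\hP(T_R<T)\sup\mathcal R$. On the event $\{S_i<R\}$, we bound $h$ by $e^{(R-z_k)/4}$ and sum a geometric series. Since $\sum_\ell r_\ell<\infty$, we get
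\begin{equation}\label{late}
\sum_{k>A\sqrt n}\overline v_{n,k}(y)\lesssim y^\kappa\Big(\frac1A+\sqrt n\,\big(\sqrt n\,y^\kappa e^{-R}\big)^{1/4}\Big).
\end{equation}
On the other hand, \eqref{link} gives $\sum_{k\leq\sqrt n/A}\overline v_{n,k}(y)\lesssim y^\kappa/A$. This proves the second claim. With $A=1$, it also proves the first one for $y\leq n^{1/\ep}$. For $y>n^{1/\ep}$, \eqref{link} bounds the whole sum by a multiple of $y^\kappa\sqrt n\log(n+1)\lesssim y^{\kappa+\ep}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We fix $\ep>0$ with $3\ep<1\wedge\kappa\wedge\kappa\delta$. Since $\EE\theta^s<1$ for $0<s<\kappa$, \eqref{mom} shows that the moments of $Y_k$ of any order $s<\kappa$ are bounded in $k$. In particular $(Y_k,Y_k')$ is tight. We apply \eqref{gain} with $3\ep$ in place of $\ep$, together with (H2), and obtain
\begin{equation}\label{ui}
\sup_k\EE\,\Delta_{\kappa+2\ep}(Y_k,Y_k')<\infty,\qquad(\Delta_\kappa(Y_k,Y_k'))_k\text{ is uniformly integrable.}
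\end{equation}
We set $\Theta=\vartheta\big(c_+I(F_+)+c_-I(F_-)\big)\geq0$. By \eqref{laplace}, we have to prove that $\EE L_n\to\EE e^{-\Theta W}$.

\smallskip
\emph{Step 1: outside the window.} Let $\sigma_{n,k}=\sum_{l\geq0}2^{-l(\kappa+2\ep)}\overline v_{n,k}(2^l)$. By monotonicity, $\overline v_{n,k}(t)\lesssim\sigma_{n,k}(1\vee t)^{\kappa+2\ep}$ for all $t\geq0$. Lemma \ref{lip}, \eqref{mto} and \eqref{ui} then give $\EE e_k\lesssim\sigma_{n,k}$. By Lemma \ref{outwin} and dominated convergence in the sum over $l$,
\begin{equation}\label{step1}
\lim_{A\to\infty}\limsup_{n\to\infty}\sum_{k\notin\mathcal I_n(A)}\EE e_k=0.
\end{equation}

\emph{Step 2: inside the window.} We fix $A$ and prove that, uniformly in $k\in\mathcal I_n(A)$,
\begin{equation}\label{step2}
\EE|d_k-\lambda_{n,k}\Theta W|=o(n^{-1/2}),\qquad\EE|L_k-L_k'+d_kL_k|=o(n^{-1/2}).
\end{equation}
Let $k=k(n)$ be any sequence in the window, so that $k\to\infty$. We consider $\psi_n=\sqrt n\,(v_{n,k}-\lambda_{n,k}\vartheta J/\chi)$. By Lemma \ref{lip} and \eqref{link}, $|\psi_n(y)-\psi_n(y')|\lesssim\Delta_\kappa(y,y')$. Hence these functions are equicontinuous on compact sets, and \eqref{inwin} shows that they tend to $0$ locally uniformly. Tightness and \eqref{ui} give $\EE|\psi_n(Y_k)-\psi_n(Y_k')|\to0$. By \eqref{mto},
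$$\sqrt n\;\EE\Big|d_k-\lambda_{n,k}\frac{\vartheta}{\chi}\,m^{-k}\sum_{u\in\GG_k}\big(J(X_u)-J(X_u')\big)\Big|\longrightarrow0.$$
By the law of large numbers (Proposition \ref{lln} in the Appendix) and \eqref{goldie}, the average $m^{-k}\sum_u(J(X_u)-J(X_u'))$ converges in $L^1$ to $\chi\Theta W/\vartheta$. This gives the first estimate.

For the second one, we use \eqref{swap}. We have $\sqrt n\,e_k\lesssim m^{-k}\sum_u\Delta_\kappa(X_u,X_u')$, and the right-hand side converges in $L^1$ by Proposition \ref{lln}. Therefore $\sqrt n\,\EE[e_k(1\wedge e_k)]\to0$. Finally, by tightness and \eqref{ui},
$$\sqrt n\;\EE\sum_{u\in\GG_k}|p_u-p_u'|\,p_u\lesssim\EE\big[\Delta_\kappa(Y_k,Y_k')\,(1\wedge m^{-k}|Y_k|^\kappa)\big]\longrightarrow0.$$

\emph{Step 3: summation.} We fix $l\geq1$ and take $n$ so large that the window starts after $l$. For $l\leq k\leq n$, we set
$$\Gamma_k=\exp\Big(-\Theta W_l\sum_{i\in\mathcal I_n(A),\,i>k}\lambda_{n,i}\Big).$$
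These variables are $\Ff_l$-measurable and bounded by $1$, and $\Gamma_n=1$. By \eqref{mart}, for $k>l$,
$$\EE[\Gamma_kL_k]-\EE[\Gamma_{k-1}L_{k-1}]=\EE[(\Gamma_k-\Gamma_{k-1})L_k]+\EE[\Gamma_{k-1}(L_k-L_k')].$$
Outside the window, this is at most $\EE e_k$ in absolute value. Inside the window, let $\alpha_k=\lambda_{n,k}\Theta W_l$. Then $|\Gamma_k-\Gamma_{k-1}-\alpha_k\Gamma_{k-1}|\leq\alpha_k^2$. By \eqref{step2}, the absolute value of the increment is at most
$$\EE\alpha_k^2+\EE|\alpha_k-d_k|+\EE|L_k-L_k'+d_kL_k|\leq\lambda_{n,k}\Theta\,\EE|W_l-W|+o(n^{-1/2}).$$
The window has $O(\sqrt n)$ elements. Moreover $L_l\to1$ a.s.\ as $n\to\infty$, because Lemma \ref{outwin} implies that $\overline v_{n,l}(y)\to0$ for each $y$. Summing over $k$, we obtain
$$\limsup_{n\to\infty}\big|\EE L_n-\EE e^{-\overline\lambda_A\Theta W_l}\big|\leq\Theta\,\EE|W_l-W|+\limsup_{n\to\infty}\sum_{k\notin\mathcal I_n(A)}\EE e_k.$$
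We let $A\to\infty$, using \eqref{step1}, and then $l\to\infty$.
\end{proof}

The weights $\lambda_{n,k}$ describe the time at which the ancestral path of the maximal individual leaves the bulk.

\begin{theorem}\label{anc}
Assume that $c_+>0$, and let $u^*\in\GG_n$ satisfy $X_{u^*}=M_n$. In regime $i)$, for $t\in\RR$, set
$$k_n=\Big\lfloor\frac{\mu}{\chi}\,n+t\,\sigma\sqrt{\frac{n\log m}{\chi^3}}\Big\rfloor,\qquad\Phi(t)=\frac1{\sqrt{2\pi}}\int_{-\infty}^te^{-s^2/2}\,ds.$$
In regime $ii)$, for $t>0$, set $k_n=\lfloor t\sigma\sqrt n/\log m\rfloor$ and $\Phi(t)=1-e^{-t^2/2}$. Then
$$\lim_{n\to\infty}\PP\big(|X_{u^*_{k_n}}|>\log n\ \big|\ \text{survival}\big)=\Phi(t).$$
\end{theorem}
\begin{proof}
An individual $u$ of generation at least $k_n$ receives type $1$ if $|X_{u_{k_n}}|>\log n$, and type $0$ otherwise. We take two test functions $f_0,f_1$, with associated constants $\Theta_0,\Theta_1$. We repeat the previous proof with $A$ so large that $k_n$ is in the window. Up to generation $k_n$, we use $f_1$ for all individuals. From generation $k_n$ on, we use for each individual the test function of its type. Types are inherited, so \eqref{mart}, \eqref{swap} and \eqref{step1} still hold, as does the second estimate in \eqref{step2}.

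The two definitions of $L_{k_n}$ differ in $L^1$ by $O(\overline v_{n,k_n}(\log n))=O((\log n)^\kappa/\sqrt n)$. For $k>k_n$ in the window, using $f_1$ instead of $f_0$ for the individuals of type $1$ changes $d_k$ in $L^1$ by at most a multiple of
$$n^{-1/2}\,\EE\big[\Delta_\kappa(Y_k,Y_k');|Y_{k_n}|>\log n\big]=o(n^{-1/2}),$$
by \eqref{ui}. So the first estimate in \eqref{step2} holds with $\Theta_1$ for $k\leq k_n$ and with $\Theta_0$ for $k>k_n$. We make the same substitution in $\Gamma_k$. The sum of $\lambda_{n,k}$ over the generations $k\leq k_n$ of the window tends to $\Phi(t)$ as $n\to\infty$ and then $A\to\infty$. Step 3 therefore gives
$$\EE L_n\longrightarrow\EE\exp\big(-\Phi(t)\Theta_1W-(1-\Phi(t))\Theta_0W\big).$$
Thus the extremal processes of types $1$ and $0$ converge jointly. Given $W$, their limits are independent, with the weights of Theorem \ref{main} multiplied by $\Phi(t)$ and $1-\Phi(t)$. On $\{W>0\}$, their largest atoms are independent Fr\'echet variables, and the first exceeds the second with probability $\Phi(t)$. Since $\{W>0\}$ is a.s.\ the survival event, the result follows.
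\end{proof}

\subsection{The multiplicative regime}
In this part we write $s=s_*$ and set $a_n=e^{n\varphi(s)/s}n^{-3/(2s)}$, with $a_0=1$. The branching random walk $U(u)=s\log\Pi_u-j\varphi(s)$, for $u\in\GG_j$, satisfies $\EE\sum_{\GG_1}e^{U(u)}=1$ and $\EE\sum_{\GG_1}U(u)e^{U(u)}=0$. Assumptions (H1) and (H2) imply those of \cite{Aid,Mad}, from which we use the following facts.
\begin{itemize}
\item[(M1)] The derivative martingale $-\sum_{\GG_n}U(u)e^{U(u)}$ converges a.s.\ to a limit $D$, which is positive on survival. If $D_u$ denotes this limit for the subtree of $u$, then $D_u=e^{-\varphi(s)}\sum_{v:\,v^-=u}\theta_v^sD_v$.
\item[(M2)] There are $\vartheta\in(0,\infty)$ and a cluster $\Cc$ such that $\sum_{\GG_n}\delta_{\Pi_u/a_n}$ converges in law to $\Nn(\vartheta D,0)$, vaguely on $(0,\infty)$ \cite[Theorem 1.1]{Mad}.
\item[(M3)] For each $b'>1$, $\PP\big(\sum_{\GG_n}(\Pi_u/a_n)^{sb'}\geq e^{b't}\big)\lesssim(1+t)e^{-t}$, uniformly in $n$ and $t\geq1$ \cite[Proposition 2.1]{Mad}.
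\end{itemize}

\begin{theorem}\label{mult}
In regime $iii)$, the variables
$$\Lambda_k^\pm=e^{-k\varphi(s)}\sum_{u\in\GG_k}(X_u)_\pm^s\,D_u$$
converge a.s.\ to finite limits $\Lambda^\pm$, and $\{\Lambda^+>0\}=\{\sup_{u\in\TT}X_u=+\infty\}$ a.s. Moreover $\Ee_n$ converges in law to $\Nn(\vartheta\Lambda^+,\vartheta\Lambda^-)$, with $\vartheta$ and $\Cc$ as in {\rm(M2)}. In particular, for $y>0$,
$$\lim_{n\to\infty}\PP(M_n\leq y\,a_n)=\EE\exp(-\vartheta\Lambda^+y^{-s}).$$
\end{theorem}
If $Y_k$ converges in law as in (H3) and the support of $\pi$ is unbounded above, Proposition \ref{lln} shows that $\sup_uX_u=+\infty$ a.s.\ on survival. Then $\Lambda^+>0$ a.s.\ on survival.

\begin{proof}
We first draw some consequences of (M2) and (M3). By (M3) with $b'=b$,
\begin{equation}\label{frac}
\overline q_j(y/a_j)\lesssim|y|^r\qquad\text{for each }r\in(0,s).
\end{equation}
By (M3) with $1<b'<b$, the atoms near $0$ and near $\infty$ contribute little to $\sum_{\GG_j}f(y\Pi_u/a_j)$, in probability and uniformly in $j$. So (M2) extends to our test functions, with an a.s.\ finite limit. This means that $0<I(F_\pm)<\infty$ and
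\begin{equation}\label{madlim}
q_j(y/a_j)\longrightarrow1-\EE e^{-\vartheta DJ(y)},\qquad J(y)=I(F_+)y_+^s+I(F_-)y_-^s.
\end{equation}
Together, \eqref{frac} and \eqref{madlim} give $\PP(D>y^{-s})\lesssim y^r$ for $y>0$. Hence $\EE D^p<\infty$ for all $p\in(0,1)$.

We now choose the exponents. Let $\ep=(1\wedge s)/2$. Since $\EE\theta^s>1$, Jensen's inequality gives $\EE\theta^{s-\ep}<\EE\theta^s$. We can thus choose $\varrho_0$ with $1\vee\EE\theta^{s-\ep}<\varrho_0<\EE\theta^s$, so that $m\varrho_0<e^{\varphi(s)}$. We then choose $r\in(s-\ep,s)$ and $\varrho$ such that, with $p=r/s$,
$$m\varrho_0\,e^{-p\varphi(s)}<\varrho<1.$$
By \eqref{gain} and \eqref{mom},
\begin{equation}\label{delta3}
\EE\Delta_r(Y_k,Y_k')+\EE\big[\Delta_s(Y_k,Y_k')^p\big]\lesssim(1+|x|)^{s-\ep}\varrho_0^k.
\end{equation}

\emph{Convergence of $\Lambda_k^\pm$.} By (M1),
$$\Lambda_k^\pm-\Lambda_{k-1}^\pm=e^{-k\varphi(s)}\sum_{u\in\GG_k}\big((X_u)_\pm^s-(X_u')_\pm^s\big)D_u,$$
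and given $\Ff_k$ the $D_u$ are copies of $D$. The subadditivity of $t\mapsto t^p$, \eqref{mto} and \eqref{delta3} give
\begin{equation}\label{incr}
\EE|\Lambda_k^\pm-\Lambda_{k-1}^\pm|^p\lesssim(1+|x|)^{s-\ep}\varrho^k.
\end{equation}
This proves the a.s.\ convergence.

\smallskip
\emph{Convergence of $\Ee_n$.} For $k\leq n$, we have $a_{n-k}/a_n\leq e^{-k\varphi(s)/s}(k+1)^{3/(2s)}$. By Lemma \ref{lip}, \eqref{frac} and \eqref{delta3}, uniformly in $n\geq k$,
$$\EE e_k\lesssim m^ke^{-kp\varphi(s)}(k+1)^{3/2}\,\EE\Delta_r(Y_k,Y_k')\leq C_x\varrho^k.$$
Then \eqref{mart} and \eqref{swap} give $|\EE L_n-\EE L_k|\leq C_x'\varrho^k$. For fixed $k$, we have $a_{n-k}/a_n\to e^{-k\varphi(s)/s}$. So \eqref{madlim} and Lemma \ref{lip} show that, as $n\to\infty$,
\begin{align*}
L_k&\longrightarrow\prod_{u\in\GG_k}\EE\Big[\exp\big(-\vartheta e^{-k\varphi(s)}D_uJ(X_u)\big)\,\Big|\,\Ff_k\Big]\\
&\qquad=\EE\big[e^{-\vartheta\Lambda_k^+I(F_+)-\vartheta\Lambda_k^-I(F_-)}\,\big|\,\Ff_k\big].
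\end{align*}
We take expectations and let $k\to\infty$. We obtain $\EE L_n\to\EE e^{-\vartheta\Lambda^+I(F_+)-\vartheta\Lambda^-I(F_-)}$, as required.

\smallskip
\emph{Positivity of $\Lambda^+$.} The $p$-th moment of $e^{-k\varphi(s)}\sum_{\GG_k}D_u$ is $O(\varrho^k)$. Hence $\Lambda^+=0$ a.s.\ on $\{\sup_uX_u<\infty\}$. Conversely, \eqref{incr} gives $\EE|\Lambda^+-x^sD|^p\lesssim x^{s-\ep}=o(x^{sp})$ as the initial value $x$ tends to $+\infty$. So there are $x_1$ and $c>0$ such that $\PP(\Lambda^+>0)\geq c$ for all $x\geq x_1$. Besides, $e^{k\varphi(s)}\Lambda^+$ is the sum of the analogous limits for the subtrees rooted in $\GG_k$. Therefore $\PP(\Lambda^+>0\mid\Ff_k)\geq c$ on $\{M_k\geq x_1\}$. On $\{\sup_uX_u=\infty\}$ this happens for infinitely many $k$, and L\'evy's $0$--$1$ law gives $\Lambda^+>0$.
\end{proof}

\section{Appendix}

\subsection{A law of large numbers}
The following statement is a variant of Guyon's theorem \cite{Guyon}.

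\begin{prop}\label{lln}
Assume {\rm(H1)}, and that $Y_k$ converges in law to $\pi$ for every initial value. If $G$ is continuous and $(G(Y_k,Y_k'))_k$ is uniformly integrable, then
$$m^{-k}\sum_{u\in\GG_k}G(X_u,X_u')\longrightarrow W\,\EE\,G(\Psi(Y_\infty),\theta Y_\infty)\qquad\text{in }L^1.$$
\end{prop}
\begin{proof}
By continuity of $\Psi$, the pair $(Y_k,Y_k')$ converges in law to $(\Psi(Y_\infty),\theta Y_\infty)$ for every initial value. By truncation, \eqref{mto} and uniform integrability, we may assume that $G$ is bounded. Let $\overline G$ be the limiting expectation. For $l<k$, we write the left-hand side as $m^{-l}\sum_{v\in\GG_l}T_v$, where $T_v$ is the normalized sum over the descendants of $v$. Given $\Ff_l$, the $T_v$ are independent and their second moments are at most $\|G\|_\infty^2\sup_n\EE W_n^2$. Their conditional means are bounded and tend to $\overline G$ as $k\to\infty$. The upper limit of the $L^1$ distance to $W\overline G$ is therefore $O(m^{-l/2}+\EE|W_l-W|)$, and we let $l\to\infty$.
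\end{proof}

\subsection{Positivity of the constant $c_+$}
For affine type recursions, the next lemma is known, see \cite{BD}. We give a proof under \eqref{lin}.

\begin{lemma}\label{pos}
In regimes $i)$ and $ii)$, we have $c_\pm\geq0$. If the support of $\pi$ is unbounded above, then $c_+>0$.
\end{lemma}
\begin{proof}
Since $\EE\theta^\kappa=1$, \eqref{ui} gives
$$\EE(Y_k)_\pm^\kappa-\EE(Y_{k-1})_\pm^\kappa=\EE\big[(Y_k)_\pm^\kappa-(Y_k')_\pm^\kappa\big]\longrightarrow\chi c_\pm.$$
Hence $\chi c_\pm=\lim k^{-1}\EE(Y_k)_\pm^\kappa\geq0$. Let $\Pi_{j,i}=\theta^{(j+1)}\cdots\theta^{(i)}$ and $c=\varphi'(\kappa)/2$, and consider
$$E_{j,k}=\Big\{\Pi_{j,i}\geq K^{-1}e^{c(i-j)}\text{ for }j\leq i\leq k,\quad\sum_{j<i\leq k}\zeta^{(i)}/\Pi_{j,i}\leq K\Big\}.$$
When the law of the marks is tilted by $\theta^\kappa$, $\log\theta$ has mean $2c>0$ and $\log(1+\zeta)$ is integrable. By the strong law of large numbers, we can choose $K$ such that $\EE[\Pi_{j,k}^\kappa;E_{j,k}]\geq1/2$ for all $j\leq k$.

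Say that $j\leq k$ is good if $Y_j>K+1$ and $E_{j,k}$ holds. In that case \eqref{lin} gives $Y_k\geq\Pi_{j,k}(Y_j-K)\geq\Pi_{j,k}$. If $j_0$ is the first good index, then $\Pi_{j,k}\leq Ke^{-c(j-j_0)}\Pi_{j_0,k}$ for $j_0\leq j\leq k$. Therefore $\sum_{j\text{ good}}\Pi_{j,k}^\kappa\lesssim(Y_k)_+^\kappa$. Taking expectations, we get $\sum_{j\leq k}\PP(Y_j>K+1)\lesssim\EE(Y_k)_+^\kappa$. Since $\liminf_j\PP(Y_j>K+1)\geq\pi((K+1,\infty))>0$, it follows that $c_+>0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Aid} E. A\"{\i}d\'ekon, Convergence in law of the minimum of a branching random walk, \emph{Ann. Probab.} 41 (2013).
\bibitem{AS} E. A\"{\i}d\'ekon and Z. Shi, Weak convergence for the minimal position in a branching random walk: a simple proof, \emph{Period. Math. Hungar.} 61 (2010).
\bibitem{BB} V. Bansaye and S. V. Bitseki Penda, A phase transition for large values of bifurcating autoregressive models, arXiv preprint (December 2019); \emph{J. Theoret. Probab.} 34 (2021).
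\bibitem{BM} M. A. Belloum and B. Mallein, Anomalous spreading in reducible multitype branching Brownian motion, \emph{Electron. J. Probab.} 26 (2021).
\bibitem{BeBl} B. Bercu and V. Blandin, A Rademacher--Menchov approach for random coefficient bifurcating autoregressive processes, \emph{Stochastic Process. Appl.} 125 (2015).
\bibitem{BBCM} J. Berestycki, \'E. Brunet, A. Cortines and B. Mallein, A simple backward construction of branching Brownian motion with large displacement and applications, arXiv:1810.05809.
\bibitem{BD} D. Buraczewski and E. Damek, A simple proof of heavy tail estimates for affine type Lipschitz recursions, \emph{Stochastic Process. Appl.} 127 (2017).
\bibitem{CL} L. Chataignier and L. Luo, Upper moderate deviation probabilities for the maximum of a branching random walk, arXiv:2601.08766.
\bibitem{CS} R. Cowan and R. Staudte, The bifurcating autoregression model in cell lineage studies, \emph{Biometrics} 42 (1986).
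\bibitem{DF} P. Diaconis and D. Freedman, Iterated random functions, \emph{SIAM Rev.} 41 (1999).
\bibitem{Doney} R. A. Doney, Local behaviour of first passage probabilities, \emph{Probab. Theory Related Fields} 152 (2012).
\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.
\bibitem{Goldie} C. M. Goldie, Implicit renewal theory and tails of solutions of random equations, \emph{Ann. Appl. Probab.} 1 (1991).
\bibitem{GX} I. Grama and H. Xiao, Conditioned local limit theorems for random walks on the real line, arXiv:2110.05123.
\bibitem{Guyon} J. Guyon, Limit theorems for bifurcating Markov chains. Application to the detection of cellular aging, \emph{Ann. Appl. Probab.} 17 (2007).
\bibitem{HRRV} L. de Haan, S. Resnick, H. Rootz\'en and C. de Vries, Extremal behaviour of solutions to a stochastic difference equation with applications to ARCH processes, \emph{Stochastic Process. Appl.} 32 (1989).
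\bibitem{Kesten} H. Kesten, Random difference equations and renewal theory for products of random matrices, \emph{Acta Math.} 131 (1973).
\bibitem{Koz} M. V. Kozlov, On the asymptotic behavior of the probability of non-extinction for critical branching processes in a random environment, \emph{Theory Probab. Appl.} 21 (1976).
\bibitem{Luo} L. Luo, Precise upper deviation estimates for the maximum of a branching random walk, arXiv:2403.03687.
\bibitem{Lyons} R. Lyons, A simple path to Biggins' martingale convergence for branching random walk, in \emph{Classical and Modern Branching Processes}, Springer, 1997.
\bibitem{MR} H. Ma and Y.-X. Ren, Double jump in the maximum of two-type reducible branching Brownian motion, arXiv:2305.09988.
\bibitem{Mad} T. Madaule, Convergence in law for the branching random walk seen from its tip, \emph{J. Theoret. Probab.} 30 (2017); arXiv:1107.2543.
\bibitem{SGM} B. de Saporta, A. G\'egout-Petit and L. Marsalle, Random coefficients bifurcating autoregressive processes, \emph{ESAIM Probab. Stat.} 18 (2014).
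\bibitem{Stone} C. Stone, A local limit theorem for nonlattice multi-dimensional distribution functions, \emph{Ann. Math. Statist.} 36 (1965).
\end{thebibliography}

\end{document}
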